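\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\bp}{\bar\psi}
\begin{document}
\title{Interchanges in $(\Delta+1)$-Edge Colorings:\\ Only Odd Complete Graphs Are Exceptional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $G$ be a connected graph with maximum degree $\Delta$ that is not a complete graph of odd order. We prove that any two proper $(\Delta+1)$-edge colorings of $G$ can be transformed into each other by interchanges. This removes the Class~1 hypothesis from the theorem of Asratian and Casselgren for $\Delta=4$ and from Narboni's extension of it to all $\Delta$. In particular, the optimal edge colorings of a connected Class~2 graph are all Kempe equivalent, unless the graph is complete.

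\section{Introduction}

Graphs are simple and, in this section, finite. An \emph{interchange} in a proper $k$-edge coloring exchanges two colors on one component of the subgraph formed by these colors. Two proper $k$-edge colorings are \emph{Kempe equivalent} if a sequence of interchanges leads from one to the other. A graph is \emph{Class 1} if $\chi'(G)=\Delta(G)$, and \emph{Class 2} otherwise.

Vizing \cite{V} asked whether an optimal edge coloring can always be reached by interchanges. Mohar \cite{Mo} raised a stronger question (see also \cite{MMS}).

\begin{problem}\label{prob}
Are all proper $(\Delta(G)+1)$-edge colorings of a graph $G$ Kempe equivalent?
\end{problem}

McDonald, Mohar and Scheide \cite{MMS} proved that the answer is yes for $\Delta(G)\le3$. They also showed that it is no for $K_5$, and for $K_{2p-1}$ whenever $p$ is an odd prime. Asratian and Casselgren then obtained the following result.

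\medskip\noindent{\bf Theorem A} \cite{AC}. All proper $5$-edge colorings of a Class 1 graph with maximum degree $4$ are Kempe equivalent.\medskip

Bonamy, Defrain, Klimo\v sov\'a, Lagoutte and Narboni \cite{B} proved the analogous statement for triangle-free Class 1 graphs of any degree. Narboni removed the condition on triangles.

\medskip\noindent{\bf Theorem B} \cite{N}. All proper $(\chi'(G)+1)$-edge colorings of a graph $G$ are Kempe equivalent.\medskip

The proofs of these theorems steer towards a given coloring with one color fewer, so they do not apply to the $(\Delta+1)$-edge colorings of a Class 2 graph. Our main result answers Problem~\ref{prob} for all connected graphs other than the odd complete graphs.

\begin{theorem}\label{main}
Let $G$ be a graph and $k\ge\Delta(G)+1$. Unless $k\geq 5$ is odd and $K_k$ is a component of $G$, all proper $k$-edge colorings of $G$ are Kempe equivalent.
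\end{theorem}

Theorem~\ref{main} contains Theorems A and B, and its proof uses neither. It has the following immediate consequences.

\begin{corollary}
All proper $\chi'(G)$-edge colorings of a connected, non-complete Class 2 graph $G$ are Kempe equivalent.
\end{corollary}

\begin{corollary}
$K_5$ is the only connected graph with maximum degree $4$ that has two proper $5$-edge colorings which are not Kempe equivalent.
\end{corollary}

We do not decide whether every odd complete graph of order at least $5$ is an exception, and we do not treat multigraphs.

As in \cite{MMS}, we delete edges and lift interchanges from the smaller graph. To do so we assign to every coloring of $G-xy$ a Kempe class of $G$, and show that interchanges in $G-xy$ do not change it. Such colorings play the role of the improper Latin squares of Jacobson and Matthews \cite{JM}. Our treatment of the edges at one vertex follows Vizing's fans and the approach of \cite{EFK}. Lemma~\ref{star} extends the inversion lemma of \cite{N} to Class 2 graphs; its first step is taken from \cite{B,N}.

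\section{Preliminary results}

Fix $k\ge3$ and a finite connected graph $G_0$ with $\Delta(G_0)\le k-1$ which is not $K_k$ with $k\geq5$ odd. From now on $G$ is the $(k-1)$-regular graph obtained by attaching infinite trees to the vertices of $G_0$ of smaller degree. A \emph{coloring} is a proper $k$-edge coloring. Two colorings of $G$ are in the same \emph{class} if their restrictions to $G_0$ are Kempe equivalent.

A color missing at a vertex is a \emph{hole} of that vertex. A coloring of $G-xy$ is called \emph{defective at $xy$}. In it $x$ and $y$ have two holes each, and every other vertex has one.

For a pair $K$ of colors, two colorings are \emph{$K$-variants} if every color outside $K$ is used on the same edges in both. Variants on $G$ lie in the same class. The \emph{$K$-switch at $v$} is the interchange on the $K$-colored path starting at $v$. The two ends of such a path are \emph{$K$-linked}; they miss the same color if and only if the path has odd length. To \emph{recolor} an edge is to give it a color missing at both ends.

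The \emph{fan at $y$ from $c_0$} is defined as follows: if $y$ has an edge $yv_i$ of color $c_{i-1}$, then $v_i$ is the next \emph{label} and $c_i$ is its hole. We stop when a color repeats or is missing at $y$. In the latter case we can \emph{shift} the fan, that is, recolor each $yv_i$ with $c_i$, starting from the last.

Let $\varphi$ be a coloring of $G-y$. The multigraph $\Gamma(\varphi)$ has the colors as vertices. Each neighbor of $y$ is an edge joining its two holes, and consists of two \emph{half-edges}. To extend $\varphi$ to $G$ is to choose a half-edge of each edge so that the chosen colors are distinct. We often use the following obvious fact.

\medskip\noindent$(*)$ If $y$ misses $c$ in an extension of $\varphi$, then every $\{c,d\}$-variant of $\varphi$ has an extension in the same class.\medskip

Given a vertex $y$ with a specified hole $0$, a vertex with hole $d\ne0$ is \emph{tied} if it is $\{0,d\}$-linked with $y$. The remaining vertices other than $y$ are \emph{loose}. There is at most one tied vertex for each color.

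\begin{lemma}\label{obs}
{\rm(a)} Let $u$ miss $d$, let $vu$ have color $\gamma$, and let $d,\gamma,r,e$ be distinct. After the switches $\{d,r\}$, $\{r,\gamma\}$, $\{\gamma,e\}$, $\{e,d\}$ at $u$, the edge $vu$ has color $r$ and $u$ misses $d$.

{\rm(b)} Suppose that the fans at $v$ from $b$ and $b'$ contain two labels with hole $\delta\notin\{b,b'\}$. After the $\{b,\delta\}$-switch at one of them, one of these fans has a label with hole $b$.
\end{lemma}
\begin{proof}
Part (a) is immediate, and so is (b) if the switch avoids $v$. Otherwise $b$ and $\delta$ are exchanged at $v$. A label that was reached through $\delta$, or from $b'$, is still reached. If the switched label was of neither kind, it is now reached from $\delta$. The other label is then still reached, and its hole is $b$ or $\delta$.
\end{proof}

\begin{lemma}\label{star}
All extensions of a coloring of $G-y$ lie in one class.
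\end{lemma}
\begin{proof}
The choices on a tree component of $\Gamma$ differ by shifts. A component with a cycle allows two choices. So suppose that $f$ and $g$ are in different classes and differ only in that $f(yv_i)=c_{i-1}$ and $g(yv_i)=c_i$ for $i\in\mathbb Z_r$. Take $r$ minimum; then $r\ge3$. Holes and fans refer to $f$, and $0$ is the hole of $y$.

\step1 Each $v_i$ is tied. Otherwise switch $\{0,c_i\}$ at $v_i$, shift the fan from $c_i$, and switch back the same path, now extended by $v_iy$. The result is $g$. Hence a $\{0,d\}$-switch at a loose vertex can be made in both $f$ and $g$, and gives another pair of the same kind.

Also, $v_i$ is $\{c_{i-1},c_i\}$-linked with $v_{i-1}$. Otherwise switch at $v_{i-1}$, invert the resulting cycle of length $r-1$, and switch back the same path, now extended by $v_{i-1}yv_i$. Again we obtain $g$.

\step2 \emph{Let $u=v_i$ and $K=\{c_{i-1},c_i\}$, and let $p$ be a neighbor of $u$ with hole $c_i$. Then the fan at $y$ from $\gamma=f(up)$ reaches a label $z\ne p$ with hole in $K$ before it meets $0$ or another $c_j$, or repeats a color.}

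Let $g'$ arise from $g$ by the $K$-switch at $u$, which ends at $v_{i+1}$. Recolor $up$ with $c_i$ in $f$ and in $g'$. In both, $yu$ has color $c_{i-1}$ and $u$ misses $\gamma$.

If the fan from $\gamma$ reaches $0$, shift it and recolor $yu$ with $\gamma$ in both colorings. Shifting the fan from $c_i$ in the first then makes them $K$-variants, a contradiction. If the fan repeats a color, which includes the case that it meets $p$, a switch at a loose vertex leads to the same situation.

Suppose that the fan reaches $c_j\notin K$ as the hole of $u'$, where possibly $u'=u$. In $G-y$ one of $u',v_j,v_{j+1}$ is $\{0,c_j\}$-linked with neither of the others. Switch there, using $(*)$ in both colorings. If this vertex is $u'$, we are in the first case. Otherwise the path $v_{i+1},\dots,v_{i-1}$ of $\Gamma$ has been cut in two. Shifts then leave $yu$ as the only $K$-edge at $y$, and again make the colorings $K$-variants.

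\step3 In Step 2, $z$ has hole $c_i$ and is $\{0,c_i\}$-linked with $p$, since otherwise we could switch its hole to $0$.

It follows that no vertex $p$ with hole $0$ is adjacent to both $y$ and some $v_i$. Indeed, apply Step 2 after switching $p$ to $c_i$: it shows that before the switch the fan from $f(v_ip)$ reaches $0$ without meeting $p$. After recoloring $yp$ with $0$, this fan reaches the hole of $y$ through $p$, contrary to the same argument.

\step4 Suppose that $u$ has a loose neighbor. Then the situation of Step 2 occurs; choose it with the fan as long as possible. If $z$ has a loose neighbor $p'\ne p$, switch its hole to $0$ and then to $c_i$, unless it is $c_i$ already. By Steps 2 and 3 this affects neither $p$, nor $up$, nor the fan. Recoloring $zp'$ now gives a longer fan or contradicts these steps. So $z$ has at least $k-3$ tied neighbors, and one of them is some $v_j$. Switching $z$ to $0$ contradicts Step 3.

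\step5 Thus each closed neighborhood $N[v_i]$ is the set $X$ consisting of $y$ and the tied vertices, and the holes in $X$ are distinct. If $v\in X$ had a neighbor $p\notin X$, we could switch the hole of $p$ to that of $v$ and recolor $vp$ in both colorings. This would give a pair with two equal holes in $X$. Hence $G=K_k$ and each color is missing exactly once, so $k$ is odd. This was excluded.
\end{proof}

We write $[\varphi]$ for the class of the extensions of an extendable $\varphi$. Two extendable $K$-variants $\varphi,\varphi'$ on $G-y$ with $[\varphi]\ne[\varphi']$ form a \emph{bad pair at $y$}. We shall eventually show that there are none.

\begin{lemma}\label{paths}
Consider an extension of a member of a bad pair, in which $y$ misses $0$. Then $0\notin K$, and the two fans from the colors of $K$ reach labels with holes in $K$ without meeting $0$ or each other and without repetition. They form two paths in $\Gamma$, each with at least two edges. The first and last edge of each path (its \emph{ends}) are $K$-linked in $G-y$, and at least one of the two links has even length.
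\end{lemma}
We call each of the two paths \emph{even} or \emph{odd} according to its link.
\begin{proof}
By $(*)$, $y$ misses no color of $K$ in any extension. So the component of $0$ in $\Gamma$ avoids $K$, and both colorings have extensions in which $y$ misses $0$. If two labels had the same hole outside $K$, a switch at a loose one would give a bad pair in which a fan reaches $0$. This proves the first assertion.

To extend a variant we must choose one end of each path, with different colors of $K$, and the class depends only on this choice. If a path is a single edge, every choice is possible in every variant. So let the ends be four vertices $h,h'$ and $j,j'$.

Suppose that $j$ is linked with no other end. We can switch it to differ from $j'$ and keep a common choice, so every class is that of $\{h,j\}$ or of $\{h,j'\}$. If $\{h,j'\}$ is possible, switching $j$ to agree with $j'$ makes both possible at once. Hence there is only one class.

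Suppose that $h,j$ are linked and so are $h',j'$. An even link gives a choice that is possible in all variants. Finally, if the four ends are joined by two odd links in any way, their colors in an extendable variant are unique up to exchanging the colors of $K$.
\end{proof}

\section{Defective colorings}

Let $\psi$ be defective at $xy$, and let $\psi_y$ be its restriction to $G-y$. By \emph{the fans of $\psi$} we mean the two fans at $y$ from the holes of $x$. The coloring $\psi_y$ is extendable if and only if one of them reaches a hole of $y$, possibly with no labels.

Suppose that it is not. A color is a \emph{branch color} if at least two vertices among $x$ and the labels miss it. Counting holes shows that either there are two branch colors, each missed twice, or there is one, missed three times. In $\Gamma(\psi_y)$, $x$ and the labels form the unique minimal subgraph with more edges than vertices. We can \emph{move the defect} to $vy$ for any edge $v$ of this subgraph, keeping $\psi_y$ and the holes of $y$.

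Let $y$ miss $\alpha$ and $\alpha'$. If $\psi_y$ is extendable, put $\rho_\psi(\alpha,\delta)=[\psi_y]$. Otherwise let $\rho_\psi(\alpha,\delta)$ be the class of the extendable $\{\alpha,\delta\}$-variants of $\psi_y$, if there are any. This is well defined, since all variants of a bad pair are extendable. The \emph{canonical} variant exchanges $\alpha$ and $\delta$ on all components that avoid $y$. We say that $\psi$ has \emph{value $F$ at $y$} if all these classes, for both holes of $y$, equal $F$.

\begin{lemma}\label{rep}
Suppose that $\psi_y$ is not extendable.
\begin{itemize}
\item[\rm(a)] If $\delta$ is a branch color, the canonical $\{\alpha,\delta\}$-variant is extendable at $y$.
\item[\rm(b)] Exchanging $\alpha'$ and $\delta'\notin\{\alpha,\delta\}$ on components that avoid $y$ preserves $\rho(\alpha,\delta)$.
\item[\rm(c)] If $\delta\ne\delta'$, then $\rho(\alpha,\delta)=\rho(\alpha',\delta')$ whenever both exist. Hence $\psi$ has value $F$ if $\rho(\alpha,\delta)=\rho(\alpha',\delta)=F$ for one branch color $\delta$.
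\end{itemize}
\end{lemma}
\begin{proof}
At most one vertex is linked with $y$, which gives (a). In an extendable $\{\alpha,\delta\}$-variant a fan ends at $\alpha$, so there is an extension in which $y$ misses $\alpha'$. Now (b) follows from $(*)$, and (c) from (b).
\end{proof}

\begin{lemma}\label{even}
Both paths of a bad pair are even. Consequently:
\begin{itemize}
\item[\rm(a)] Extendable colorings of $G-y$ that differ on one edge have the same class.
\item[\rm(b)] If a cycle of $\Gamma(\varphi)$ contains exactly one color of $K$, all extendable $K$-variants of $\varphi$ have the same class.
\item[\rm(c)] Let $x$ miss $a,b$ in $\psi$, let $w$ miss $a$, and let $xw$ have a color $c$ missing at $y$. Then $\rho_\psi(c,b)=[\psi_x]$ if the former exists.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the first assertion, and (c) follows from (a) as follows. Take an extendable $\{c,b\}$-variant in which the component of $y$ is unchanged. By $(*)$ its class at $x$ is $[\psi_x]$. Either $x$ now misses $c$, or it does so after recoloring $xw$.

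Suppose that a path $W$ with ends $x,w$ is odd, and let $h,h'$ be the ends of the even path. Let $K=\{\alpha,a\}$. We may assume that $x,w,h$ miss $a$ in $\varphi$, and that $\varphi'$ arises by the $K$-switch at $x$. Name $x$ so that it is not $\{a,0\}$-linked with $h$ in $G-y$. Let $\psi$ be defective at $xy$ with $\psi_y=\varphi$ and $\psi(yh)=a$. Then $y$ misses $\alpha,0$, the vertex $x$ misses $a,b$, say, $w$ misses $a$, and $h'$ misses $\alpha$.

\step1 \emph{No fan at $x$ from $\alpha$ or $0$ has a label $u\notin\{w,h'\}$ with hole in $\{\alpha,a,0,b\}$.}

Take the first such label. Switch its hole from $\alpha$ to $a$, or from $0$ to $b$, if necessary, and shift the fan one edge at a time. Since the other path is even, either end of $W$ can be chosen in extending either member of the pair. So each recoloring is an interchange in both, and the pair stays bad. (By Lemma~\ref{paths} the next label is on neither path.) When $x$ receives the hole $0$ or $\alpha$, Lemma~\ref{paths} is violated: a fan reaches $0$, or $W$ is a single edge, or its ends are no longer linked.

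\step2 Switching $\{a,0\}$ or $\{a,\alpha\}$ at $x$ and coloring $xy$ gives the classes $[\varphi]$ and $[\varphi']$, respectively. If $\psi_x$ is not extendable, then by Lemma~\ref{rep}(c) its branch colors lie in $\{\alpha,0\}$. Two labels then have such holes, contrary to Step 1. So there is a bad pair at $x$ for $\{a,0\}$ or for $\{a,\alpha\}$. By Lemma~\ref{paths} and Step 1 it is the latter, the fan at $x$ from $0$ ends at $h'$, which is linked with $y$, and the fan from $\alpha$ ends at $w$ and has at least two labels. Thus $\varepsilon=\psi(xw)\notin\{\alpha,0\}$. In particular an odd link is never a single edge. This already proves (a), and hence (c).

\step3 Recolor $xw$ with $\alpha$ in $\varphi'$ and with $a$ in $\varphi$. The results differ on a $K$-cycle and have the same $\Gamma$, so by (a) they are not extendable. Color the edges at $y$ as in $\psi$. The fan at $y$ from $\varepsilon$ returns to $\varepsilon$. Otherwise it has a loose label, and switching that to $0$ would give a bad pair for which these colorings are extendable. By Lemma~\ref{rep}(b) both have the same class $r=\rho(0,\varepsilon)$. By symmetry we may assume $r\ne[\varphi']$.

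Let $\chi$ be the defective coloring obtained from $\varphi'$, so that $[\chi_x]=[\varphi']$. By (c) and Lemma~\ref{rep}(c), $\rho_\chi(\alpha,b)$ does not exist. So $x$ and $y$ are $\{\alpha,b\}$-linked, and no label of the fan from $\varepsilon$ misses $b$. Switch $\{\alpha,b\}$ at $h'$, and shift the fan at $x$ from $0$ one edge at a time. By the same argument the next label is never on the fan from $\varepsilon$. Hence the canonical $\{0,\varepsilon\}$-variant keeps the class $r$. At the end $x$ misses both $0$ and $\varepsilon$, and so $r=[\varphi']$, a contradiction.
\end{proof}

The colors of the two paths that are not in $K$ are called \emph{inner}.

\begin{lemma}\label{ee}
Consider an extension of a member of a bad pair at $y$, in which $y$ misses $0$.
\begin{itemize}
\item[\rm(a)] If an end $v$ has an inner hole $d$, no neighbor of $v$ misses $d$.
\item[\rm(b)] No neighbor of $y$ misses $0$.
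\item[\rm(c)] There is a bad pair in which the closed neighborhood of such an end consists of $y$, the two ends with holes in $K$, and a tied vertex for each color outside $K\cup\{0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Any half-edge of the paths is a hole in suitable extensions of both members. So a switch or recoloring that changes just one such half-edge keeps the pair bad. We record two consequences, whose proofs will be used again.

\medskip\noindent(S1) \emph{A switch in $G-y$ at a vertex off the paths, with inner colors of different paths or with an inner color and $0$, changes no half-edge of the paths.} Otherwise a fan would be led into another fan or to $0$.

\medskip\noindent(S2) \emph{Let $u$ be a neighbor of $v$ that misses $d$, and let the fan from the color $\gamma$ of $vu$ reach the path of $v$. Then we may assume that $\gamma$ lies on that path.} If the fan enters at $d$, recolor $vu$; this lengthens the path and exchanges the roles of $d$ and $\gamma$. If it enters elsewhere through a label off the paths, switch the hole of that label to an inner color of another path. Recoloring $vu$ then makes two fans meet.\medskip

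(a) Let $u$ be such a neighbor. After recoloring $vu$ the path of $v$ must have the same far end, so (S2) applies. Use Lemma~\ref{obs}(a) with $r=0$ and $e$ on the other path, and recolor $vu$. A fan now reaches $0$, a contradiction.

(b), (c) As long as an end has a neighbor off the paths with a hole in $K$, switch this hole to match and recolor the edge between them. The number of $K$-edges of $G-y$ meeting $N(y)$ grows, so the process stops. By (a) an end with an inner hole then has no loose neighbor with hole outside $K$, and counting its $k-1$ neighbors gives (c). A neighbor $u$ of $y$ with hole $0$ would survive the process, and the color of $yu$ would have no tied vertex.
\end{proof}

We call $\psi$ \emph{standard} if $\psi_y$ is not extendable and its only branch color is a hole $a$ of $x$. The other hole of $x$ is denoted by $b$. The fans from $a$ and $b$ then reach labels with hole $a$ disjointly. They give two cycles of $\Gamma$ through $a$, the \emph{loops}. The four edges of the loops at $a$ are the \emph{ends}: these two labels, $x$, and the vertex $p$ with $\psi(yp)=a$.

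\begin{lemma}\label{keep}
{\rm(a)} Let $\psi'$ arise from $\psi$ by recoloring an edge not at $y$, or by an interchange with colors outside $\{\alpha,\delta\}$. Suppose that one fan of $\psi$ remains unchanged up to the point where it reaches $\alpha$, or where two vertices among $x$ and its labels miss $\delta$. Then $\rho_\psi(\alpha,\delta)=\rho_{\psi'}(\alpha,\delta)$.

{\rm(b)} If $x$ misses $a,b$ and the two fans reach $\alpha$ disjointly, then every $\{b,\delta\}$-variant with $\delta\notin\{\alpha,a\}$ is extendable at $y$. A $\{b,\delta\}$-switch along a path that avoids $x$ preserves the class. For standard $\psi$ such a switch preserves $\rho(\alpha,a)$.
\end{lemma}
\begin{proof}
(a) If the fan reaches $\alpha$, use Lemma~\ref{even}(a) or make the interchange in the extension. Otherwise the fan gives a cycle to which Lemma~\ref{even}(b) applies. Take the canonical variant of $\psi$ or $\psi'$, choosing one in which the recolored edge has a color in $\{\alpha,\delta\}$ if possible, and argue in the same way.

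(b) If $\delta$ is not on the fan from $a$, that fan survives. Otherwise the fan from $b$ survives, or $b$ and $\delta$ are exchanged at $y$ and $b$ leads to the last part of the fan from $a$. Only in this last case could a switch give a bad pair. One of its paths would then join the two $\{b,\delta\}$-neighbors of $y$, so the component of $y$ would be a cycle and not a path. The final statement follows by passing to the canonical variant.
\end{proof}

\section{Critical colorings}

Let $\psi$ be defective at $xy$, let $x$ miss $a,b$, and let $w$ be a neighbor of $x$ that misses $a$. Put $c=\psi(xw)$, and let $\bp$ arise by recoloring $xw$ with $a$. We call $\psi$ \emph{critical} if $\bp$ has a value $F$ at $y$ and $\psi$ does not have this value. It is of \emph{type I} if $y$ misses $c$, and of \emph{type II} otherwise.

Suppose that $\psi$ is critical and $\psi_y$ is not extendable. Then \emph{$w$ is on the fan from $b$}; otherwise Lemma~\ref{keep}(a), applied to the repeated color of that fan, would give $\psi$ the value $F$. So $a$ is a branch color. We name the holes $\alpha,0$ of $y$ so that
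\[F':=\rho_\psi(\alpha,a)\ne F,\qquad\text{and put}\quad K=\{\alpha,a\}.\]
In type I this forces $c=0$. We can exchange the roles of $x$ and $w$ by moving the defect. If $\psi$ is standard, its fourth end is denoted by $q$. By moving the defect to $xy$ or $wy$ and reversing cycles of $\Gamma$, we can then make any half-edge of the loops a hole. We do this without comment.

\begin{lemma}\label{one}
A critical coloring of type I is standard, and each of $x,w$ is $K$-linked in $G-y$ with one of $p,q$. Moreover $x$ and $y$ are $\{0,b\}$-linked.
\end{lemma}
\begin{proof}
By Lemma~\ref{even}(a), $\psi_y$ is not extendable. By Lemmas~\ref{even}(c) and~\ref{rep}(c), $\rho(0,b)$ does not exist. So $x,y$ are linked and $b$ is not a branch color.

Suppose that there is a second branch color $\delta$. By symmetry assume that $x$ is not $K$-linked with $y$. Then $F'$ is obtained by a switch at $x$, whatever the fans are. Switch $\{b,\delta\}$ at a label that is not linked with $x$. The result is critical, and by Lemma~\ref{obs}(b) it contradicts the previous paragraph.

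Finally, by $(*)$ and Lemma~\ref{even}(a), no $K$-variant in which $x,w$ miss the same color of $K$ is extendable. This forces the stated links.
\end{proof}

In type I the two loops, cut at $a$, are the \emph{main paths}, and their other colors are \emph{inner}. A vertex off the main paths whose hole is an inner color of one of them is \emph{spare}. By Lemma~\ref{keep}(a), changing one half-edge of the main paths preserves criticality. So (S1) holds for inner colors of different paths, and (S2) holds. By Lemma~\ref{one}, (S1) also holds for $0$ and the inner color of $x$ or $w$. From now on, tied and loose refer to $x$ and $b$, and only to holes outside $K$.

\begin{lemma}\label{onetwin}
{\rm(a)} If there is a critical coloring of type I, there is one in which $x$ is adjacent to $p$ and $q$.

{\rm(b)} In a critical coloring of type I no neighbor of $x$ misses $b$, and no neighbor of $x$ or $y$, other than $y$ itself, misses $0$.
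\end{lemma}
\begin{proof}
As in Lemma~\ref{ee}, recolor edges with $a$ until $p$ and $q$ have no neighbor with a hole in $K$, apart from $y$ and the ends. Call such a coloring \emph{saturated}. By Lemma~\ref{keep}(b), switching a loose vertex to $b$ keeps it critical and saturated.

Suppose that $v\in\{p,q\}$ has a spare neighbor $u$. By (S1) we may give $u$ the inner color $d$ of $v$. Since the ends are determined by their links, (S2) applies, and we assume that the color $\gamma$ of $vu$ lies on the path of $v$. Let $W$ be the other path. In each of three cases we reach a contradiction by recoloring $vu$ after Lemma~\ref{obs}(a).
\begin{itemize}
\item If $W$ has two inner colors, use them as $r$ and $e$.
\item If $W$ consists of $x$ and $w$, take $r=b$. After the second switch recolor $xw$ with $b$ in $G-y$. This gives a critical coloring in which $b$ and $0$ have changed roles, and we continue with $e=0$.
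\item If $x,w$ are on different paths, and both paths had two edges before (S2) was applied, then $\gamma$ is the inner color of $x$ or $w$. Let $e$ be the inner color of $W$ and $r=0$, and move the hole of $u$ from $d$ to $0$ by way of $e$.
\end{itemize}
So, by symmetry, in any saturated coloring with such a vertex $u$ we have $v=p$, the path $W$ consists of $x$ and $q$, and the path of $p$ is longer than $W$. Choose it as long as possible, and let $u$ miss $d$. Then $q$ has no spare neighbor. It has no loose neighbor either, since switching one to $b$ would not affect $u$. Hence $q$ is adjacent to all tied vertices. These include the labels on the path of $p$, other than $w$. By maximality $\gamma$ lies on that path. Recoloring $pu$ makes the label with hole $\gamma$ a spare neighbor of $q$, a contradiction.

Thus in a saturated coloring $p$ and $q$ have no spare or loose neighbors. By counting, $N[p]=N[q]$ consists of $x,w,q$ and a tied vertex for each color outside $K\cup\{b\}$. This proves (a).

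A vertex $u$ violating (b) survives saturation, and we can switch its hole to $b$. Suppose that it is adjacent to $x$. If $xu$ has color $\alpha$, recoloring it contradicts Lemma~\ref{one}; otherwise the color of $xu$ has no tied vertex. Suppose that it is adjacent to $y$, and let $\delta=\psi(yu)$. The $\{b,\delta\}$-switch at $u$ puts $u$ on a loop with hole $\delta$. The former tied vertex for $\delta$ is then a spare neighbor of $q$.
\end{proof}

We turn to type II. The three \emph{segments} are the fans at $y$ from $a,b,c$, each stopped at the first label with hole in $\{a,c,\alpha,0\}$. Their other colors are \emph{inner}. We say that $\psi$ is \emph{$\alpha$-critical} if $\rho_\psi(\alpha,a)\ne\rho_{\bp}(\alpha,c)$.

\begin{lemma}\label{seg}
In an $\alpha$-critical coloring the segments are disjoint, repeat no inner color, and do not reach $0$.
\end{lemma}
\begin{proof}
If no segment reaches $0$ but an inner color $\delta$ occurs twice, pass to the canonical $\{0,\delta\}$-variant, which preserves both classes. So assume that a segment reaches $0$. If it starts from $b$, then $\psi_y$ and $\bp_y$ are extendable, contrary to Lemma~\ref{even}(a). If it starts from $c$, shift it. Then $\psi$ becomes critical of type I, and $y$ has a neighbor missing $c$, contrary to Lemma~\ref{onetwin}(b). The case of $a$ is symmetric.
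\end{proof}

\begin{lemma}\label{two}
Let $\psi$ be critical of type II. Then $\psi_y$ is not extendable and $\psi$ is $\alpha$-critical. Moreover:
\begin{itemize}
\item[\rm(a)] A label other than $w$ with hole $a$ on the fans of $\psi$ is $K$-linked with $x$, $w$ or $y$. If a neighbor of $x$ misses $b$, or if no critical coloring of type I exists, then $y$ is $K$-linked with $x$ or $w$.
\item[\rm(b)] A label other than $w$ with hole $c$ on the fans of $\bp$ is $\{0,c\}$-linked with $y$ in $\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\psi_y$ is extendable, then $\bp_y$ is not, so the segment from $a$ reaches a hole of $y$. Shifting it contradicts Lemma~\ref{onetwin}(b) as above. Since $w$ is on the fan from $b$, the class $\rho_{\bp}(\alpha,c)=F$ exists.

(a) Otherwise there is a $K$-variant $\psi'$, extendable at $y$ with class $F'$, in which $x,w$ miss the same color. The canonical $\{0,c\}$-variant of $\bp$ has class $F$, and by $(*)$ so has that of $\bp'$. Hence $\bp'_y$ is not extendable. After shifting, $\bp'$ is critical of type I. In the first statement the shifted fan is not empty, so $y$ has a neighbor forbidden by Lemma~\ref{onetwin}(b). In the second the hypothesis gives the contradiction.

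(b) Otherwise switch $\{0,c\}$ at the label. This preserves both classes. It contradicts Lemma~\ref{seg}, or Lemma~\ref{onetwin}(b) if $xw$ receives the color $0$.
\end{proof}

One segment ends at $w$, and there are three possibilities for the other two.
\begin{itemize}
\item[(i)] $\psi$ is standard, and a segment ends at a label $q'$ with hole $c$. The \emph{main paths} are the three segments, with $x$ added.
\item[(ii)] $\psi$ is standard, and the segment from $c$ ends at a label $z$ with hole in $K$. The main paths are the loops.
\item[(iii)] $\psi$ is \emph{exceptional}: the segment from $a$ ends at a label $e_1$, another ends at $e_2$, and both labels miss $c$.
\end{itemize}
In case (ii), when the ends are linked in pairs, a $K$-switch lets us choose the hole of $z$ while keeping $\psi$ $\alpha$-critical. In applying Lemma~\ref{push} below we take it to be $\alpha$.

In case (iii), $F'=\rho_\psi(0,c)$. The $\{0,c\}$-path from $y$ ends at $e_2$, and by Lemma~\ref{even}(a) it contains $xw$. Let $\tau$ be the $\{0,c\}$-switch at $e_1$, and put $\phi=\bp\tau$. Then $\psi\tau$ is extendable at $y$ with class $F'$. So $\phi$ is standard and $0$-critical as in (ii), with $a,c$ and $\alpha,0$ exchanged. Shifting the segment from $a$ and using Lemma~\ref{onetwin}(b), we get
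\begin{equation}\label{amb}
\rho_\phi(0,c)=F,\qquad \rho_\phi(\alpha,c)=F'.
\end{equation}

In cases (i) and (ii), a change of one main half-edge leaves a suitable fan of $\psi$ and of $\bp$ intact. By Lemma~\ref{keep}(a) such a recoloring, or such a switch with inner colors, preserves both kinds of criticality. Switches with $0$ and an inner color preserve $\alpha$-criticality. Hence (S1) and (S2) hold, and the proof of Lemma~\ref{ee}(a) gives the following.

\begin{lemma}\label{push}
Let $\psi$ be $\alpha$-critical as in {\rm(i)} or {\rm(ii)}. Let an end $v$ and its neighbor $u$ both miss the inner color $d$, and let another main path have an inner color. Then the fan at $y$ from $\psi(vu)$ does not reach an inner color of the path of $v$ before it reaches $a$ or $c$.
\end{lemma}

\begin{lemma}\label{xtrick}
If $\psi$ is critical and a neighbor $u$ of $x$ misses $b$, then $\psi$ is of type II and two neighbors of $y$ miss both $a$ and $c$ in $\psi_y$.
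\end{lemma}
\begin{proof}
Type I is excluded by Lemma~\ref{onetwin}. Recolor $xu$ with $b$. The fan from $a$ in $\psi$ and the fan from $c$ in $\bp$ are unchanged, so the result is critical with the same $\alpha$. Let $e$ and $e'$ be the last labels of the old segment from $b$ and of the new one from $\psi(xu)$.

Suppose that $e\ne e'$. Then neither is $w$. By Lemma~\ref{two}(a),(b) their holes differ, say $e$ misses $a$ and $e'$ misses $c$. Let $e_3$ be the last label of the remaining segment that does not end at $w$. Recall that $w$ is reached from the second hole of $x$ in both colorings. If $w$ ends the segment from $a$, then $e_3$ misses $a$, and $e,e_3$ contradict Lemma~\ref{two}(a). Otherwise $e_3$ misses $c$, and $e',e_3$ contradict Lemma~\ref{two}(b).

So the new segment meets the old one. Apply Lemma~\ref{push} with $v=x$ to $\psi$, or to $\phi$ in case (iii). It shows that no other main path has an inner color, which is the assertion.
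\end{proof}

\section{The two ends of the uncolored edge}

This section is devoted to the following statement.

\begin{proposition}\label{ds}
There are no bad pairs. If $\psi$ is defective at $xy$ and $\psi_x$ is extendable, then $\psi$ has the value $[\psi_x]$ at $y$.
\end{proposition}

A \emph{counterexample} is a $\psi$ for which the second assertion fails. It comes with an \emph{$x$-fan}, that is, a fan at $x$ from a hole of $y$ to a hole of $x$. Shifting this fan one edge at a time, we arrive at a critical counterexample. In a \emph{standard counterexample} we require that the $x$-fan ends at $a$, and we name the holes of $y$ so that $\rho(\alpha,a)\ne[\psi_x]$.

\begin{lemma}\label{both}
In a counterexample, $x$ does not have both a neighbor missing $a$ and a neighbor missing $b$.
\end{lemma}
\begin{proof}
Otherwise take a shortest $x$-fan. Then $\psi$ is critical, and by Lemma~\ref{xtrick} there is a maximal $\{a,c\}$-colored path $pyq$. Switching it preserves $\psi_y$ and, by Lemma~\ref{paths}, $[\psi_x]$. If $p$ is on the $x$-fan, the switch shortens that fan. Otherwise the $x$-fan is unchanged, and either before or after the switch $x$ is not $K$-linked with $y$. This gives a bad pair at $x$, contrary to Lemma~\ref{ee}(b).
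\end{proof}

\begin{lemma}\label{loose}
{\rm(a)} Let $x$ miss $a$, let $y$ miss $\alpha,0$, and let $\psi_x$ be extendable. Suppose that in an $\{\alpha,a\}$-variant a fan reaches $\alpha$, and that its class at $y$ is not $[\psi_x]$. Then no neighbor of $y$ misses $0$.

{\rm(b)} In a standard counterexample neither $x$ nor $y$ has a loose neighbor.
\end{lemma}
\begin{proof}
(a) If $x,y$ are not $\{\alpha,a\}$-linked, there is a bad pair at $y$, or a bad pair at $x$ with end $y$. Apply Lemma~\ref{ee}. If they are linked, the variant is a counterexample with $x$ and $y$ exchanged. Apply Lemma~\ref{both}.

(b) Switch the loose vertex to $b$, using Lemma~\ref{keep}(b). If it is adjacent to $x$, apply Lemma~\ref{both}. (It is not $y$, since then $xy$ could receive $b$ in all $K$-variants.) Otherwise switch it to $0$ and apply (a).
\end{proof}

The next lemma describes the class $\rho(\alpha,a)$ without using the color $\alpha$.

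\begin{lemma}\label{close}
Let $\psi$ be standard, and let two ends $v,v'$ be $K$-linked in $G-y$ and joined by an edge of color $\varepsilon$. Move the defect to $vy$ so that $v'$ misses $a$, obtaining $\psi^v$, and recolor $vv'$ with $a$, obtaining $\chi$. One of the following holds.
\begin{itemize}
\item[\rm(a)] $\rho_\psi(0,a)=\rho_\psi(\alpha,a)$.
\item[\rm(b)] $\varepsilon\notin\{\alpha,0\}$ and $\rho_\chi(0,\varepsilon)=\rho_\psi(\alpha,a)$.
\item[\rm(c)] There is a critical coloring of type I at $vy$ in which $vv'$ has color $\alpha$, and all vertices except $v,v'$ have the same holes as in $\psi^v$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (a) fails. If $\varepsilon\in\{\alpha,0\}$, then $\psi^v$ is critical of type I. This is (c) for $\varepsilon=\alpha$, and contradicts the links of Lemma~\ref{one} for $\varepsilon=0$. Otherwise interchange the colors on the $K$-cycle through $vv'$ in $\chi$. Recoloring $vv'$ with $\varepsilon$ now gives an extendable $K$-variant of $\psi_y$. So the new coloring is as in (c) or has the value $\rho_\psi(\alpha,a)$. In the latter case Lemma~\ref{keep}(a) gives (b).
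\end{proof}

\begin{lemma}\label{adj}
Let $\psi$ be standard with $\rho(0,a)\ne\rho(\alpha,a)$. Suppose that $x$ has a neighbor missing $a$ and a neighbor $u\neq y$ missing $\alpha$, and that $\psi_x$ is extendable after the $\{\alpha,b\}$-switch at $u$. Then $x$ is not adjacent to an end with which it is $K$-linked in $G-y$.
\end{lemma}
\begin{proof}
Otherwise apply Lemma~\ref{close} with $v=x$. Lemma~\ref{onetwin}(b) excludes (c), so (b) holds. The vertices $x,y$ are $\{\alpha,b\}$-linked, since otherwise a switch at $x$ in $\psi^x$ and $\chi$ would contradict Lemma~\ref{even}(a).

Switch $\{\alpha,b\}$ at $u$. This preserves $\rho_\psi(0,a)$ and $\rho_\chi(0,\varepsilon)$. By Lemma~\ref{both}, $\psi$ now has a value at $y$, and so $\chi$ is critical. By Lemma~\ref{xtrick} the other two ends form a loop. Therefore $v'$ is on the loop of $x$, and we may take $\psi^x=\psi$. Then $\chi_x=\psi_x$, and $\chi$ contradicts Lemma~\ref{both}.
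\end{proof}

Call a standard counterexample \emph{closed} if its ends are $K$-linked in pairs in $G-y$ and the last label $w$ of its $x$-fan is an end. Linked ends are \emph{partners}. A standard critical counterexample is closed. This follows from Lemmas~\ref{one} and~\ref{two}(a), together with Lemma~\ref{paths} at $x$ if $x$ and $y$ are not linked. Let $X$ consist of $x,w,q$ and the tied vertices, so that $|X|\le k$.

\begin{lemma}\label{twins}
Let $\psi$ be a closed counterexample.

{\rm(a)} If $x$ is adjacent to its partner, then $N[x]=N[y]=X$.

{\rm(b)} If an end $v$ is adjacent to its partner, and in $\psi^v$ a fan at $v$ from $\alpha$ or $0$ reaches an end with hole $a$, then $N[y]=X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{loose}(b), a neighbor $u\notin X$ of $x$ or $y$ has a hole in $K$. After a $K$-switch this hole is $\alpha$.

(b) We claim that there is a counterexample in which a class $\rho(0,\cdot)$ is the wrong one, and in which the vertices off the loops have their old holes. If $\rho_\psi(0,a)\ne[\psi_x]$, take $\psi$. Otherwise Lemma~\ref{close}(b) or (c) holds. The coloring in (c) will do. In case (b), $\psi^v$ and $\chi$ have the same extendable restriction to $G-v$, so one of them will do. Now Lemma~\ref{loose}(a), with $\alpha$ and $0$ exchanged, shows that $u$ is not adjacent to $y$.

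(a) Let $u$ be adjacent to $x$. If $\rho_\psi(0,a)\ne[\psi_x]$, then $u$ is loose for the pair $\{0,a\}$, contrary to Lemma~\ref{loose}(b). Otherwise Lemma~\ref{adj} is violated. So $N[x]=X$, and then (b) applies with $v=x$.
\end{proof}

\begin{lemma}\label{closure}
No counterexample has $N[x]=N[y]$.
\end{lemma}
\begin{proof}
We consider only counterexamples at this edge. Put $X=N[x]$.

\step1 \emph{No critical counterexample is exceptional.} Otherwise suppose first that $\tau$ leaves the $x$-fan intact. Then $\psi\tau$ is extendable at both ends with different classes, and $e_1$ misses $0$. Its canonical $K$-variant contradicts Lemma~\ref{loose}(a). So $\tau$ gives the hole $0$ to the label that precedes $w$ on the $x$-fan. Switching this hole to $b$ makes $\phi_x$ extendable. Since $x$ is adjacent to all ends, (\ref{amb}) contradicts Lemma~\ref{adj}.

\step2 \emph{In every counterexample, the last color $a$ of the $x$-fan is missed three times in $X$, and every other color exactly once.} For critical counterexamples this is Lemma~\ref{twins}(a). A color that is not missed in $X$ stays so when we shift, so every color is missed in every counterexample. There are $k+2$ holes in $X$. If $a$ were missed only twice, the counterexample would not be critical, and one step of the shift would give a counterexample in which $a$ is not missed.

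So every counterexample is standard. The two fans at $y$ end at the two other vertices of $X$ that miss $a$, which we call \emph{tips}, and so do the two fans at $x$.

\step3 If $G=K_k$, Step 2 implies that $k$ is odd, which was excluded. So there is an edge $vu$ with $v\in X$ and $u\notin X$. Its ends never miss the same color in a counterexample. For recoloring $vu$ would leave one fan intact at each of $x$ and $y$, and would give a counterexample violating Step 2.

Take a critical counterexample, and suppose that the hole of $u$ is in $K$. We can switch it to $\alpha$ and pass to the counterexample found in the proof of Lemma~\ref{twins}(b) for $v=x$. There $u$ is loose. So in any case there are counterexamples in which $u$ misses $b$; call them \emph{suitable}. In a suitable counterexample $v$ is a tip, since otherwise we could switch the hole of $u$ to that of $v$.

We may assume that the color $\theta$ of $vu$ is missing at $y$. Otherwise switch $\{b,0\}$, $\{0,\theta\}$, $\{\theta,b\}$ at $u$. The middle switch preserves the counterexample by Lemma~\ref{keep}(b) applied at $x$, and by Step 2 it changes no hole in $X$.

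\step4 Let $\psi$ be suitable, and use the $x$-fan that ends at the other tip $w$. Then $\psi$ is critical, since $v$ is not a tip in $\bp$. If $v$ has an inner color, give it to $u$ by (S1) and recolor $vu$. The result is critical and extendable at $y$, a contradiction. Hence in every suitable counterexample
\begin{equation}\label{deg}\psi(yv)=\psi(xw).\end{equation}
Now use the $x$-fan that ends at $v$. If the first step of its shift gives a counterexample, this is suitable and violates (\ref{deg}), because its other tip is not $w$. So $\psi$ is critical for this fan too. The argument just given applies again, unless no other main path has an inner color. In that case $pyw$ is a maximal bicolored path. Switching it gives a suitable counterexample with tips $v$ and $p$, which violates (\ref{deg}).
\end{proof}

\begin{corollary}\label{base}
There are no critical colorings of type I and no bad pairs.
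\end{corollary}
\begin{proof}
In both cases we find a closed counterexample in which $x$ is adjacent to its partner, contrary to Lemmas~\ref{twins}(a) and~\ref{closure}. For type I use Lemma~\ref{onetwin}(a).

Take a bad pair at $x$ with an end $y$ as in Lemma~\ref{ee}(c). Extend it so that $xy$ has a color in $K$, uncolor $xy$, and switch $K$ at $y$. The result is standard at $y$, and the partner of $x$ is a neighbor of $x$. Its class at $x$ is that of the other member of the pair.
\end{proof}

\begin{lemma}\label{edge}
Let $\psi$ be critical. In case {\rm(iii)} an edge $e_1e_2$ can only have color $a$. In case {\rm(ii)}, if $z$ misses $a$, an edge $qz$ can only have color $c$.
\end{lemma}
\begin{proof}
Suppose that $e_1e_2$ has color $\theta\ne a$, and recolor it with $c$. By Lemma~\ref{keep}(a), $\bp$ keeps its value. It suffices to show that the new coloring is critical, since it is extendable at $y$ or has two segments that meet. If the segment from $b$ ends at $w$, use Lemma~\ref{keep}(a).

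Otherwise $e_1,e_2$ end the two fans of $\psi$. If $\theta\in\{\alpha,0\}$, moving the defect to $e_1y$ in $\psi$ gives a critical coloring of type I. For other $\theta$, make the recoloring in the canonical $K$-variant. If it stays extendable, its class is $F'$. If not, shift the fan from $c$ and move the defect to $e_1y$; as type I does not occur, the value is $F'$. Thus $\rho(0,\theta)=F'$, and by Lemma~\ref{rep}(b) this remains true when we undo the $K$-switches.

For the second statement exchange $\psi$ and $\bp$, and apply the argument to both holes of $y$.
\end{proof}

\begin{lemma}\label{std}
There is no standard counterexample.
\end{lemma}
\begin{proof}
Consider the standard counterexamples with a shortest $x$-fan. By Lemma~\ref{loose}(b), no two neighbors of $y$ have the same hole outside $K$, so shifting never leads to case (iii). Hence they are all critical, and so closed. There are no bad pairs, so $x,y$ are $K$-linked, and the partners are $x,p$ and $w,q$. In case (i), $q'$ is tied, so it precedes $w$ on the $x$-fan. Choose $\psi$ with as many $K$-edges of $G-y$ meeting $N(y)$ as possible. Let $v\in\{p,q\}$.

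\step1 \emph{$v$ has no loose neighbor $u$.} Let $d\ne a$ be the second color of $v$ in $\Gamma$. Switch the hole of $u$ to $b$ and then to $d$. For inner $d$ use (S1). For $d=c$ go by way of $0$; by Lemma~\ref{two}(b) and minimality this keeps the $x$-fan.

Recoloring $vu$, of color $\gamma$, then gives a critical coloring. Suppose that $\gamma\ne c$. Labels off the segments are tied, so by Lemmas~\ref{seg} and~\ref{two}(a), $\gamma$ is an inner color of the path of $v$. This contradicts Lemma~\ref{push}.

If $\gamma=c$, we are in case (i) by Lemma~\ref{two}(a). Start again from the hole $b$, and switch $\{b,0\}$, $\{0,c\}$, $\{c,b\}$ at $u$. Now $vu$ has color $0$, and the previous case applies.

\step2 \emph{Suppose that $v=q$, or that $v=p$ and $N[y]=X$. Then $v$ is adjacent to its partner and has at most one neighbor outside $X$.}

Let $u$ be such a neighbor. By Step 1 we may assume that it misses $a$. Suppose first that $u\ne z$. Recoloring $vu$ gives a critical coloring. It is not standard, by the choice of $\psi$ if $v=q$, and for lack of a fourth end if $v=p$. So it is exceptional. Thus $\psi$ is in case (i), $vu$ had color $c$, and $v$ is one of $e_1,e_2$. By Lemma~\ref{edge}, $v$ is not adjacent to the other one, which lies in $X\setminus\{x,w\}$. Counting neighbors gives the claim.

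Suppose that $u=z$, so that $v=q$. By Lemma~\ref{edge} the edge $qz$ has color $c$. If $q$ is on the fan from $b$, recolor $qz$, and switch a loose one of $q,z$ to $b$ and then to $0$. The fan from $a$ is intact, so this contradicts Lemma~\ref{loose}(a). Hence the segment from $b$ ends at $w$.

In $\psi^q$, with $w$ missing $a$, the fans at $q$ from $\alpha$ and $0$ end at two of $p,w,z$. Suppose that one ends at $z$. Shift it in $\psi$, from its last color that is inner or missing at $y$. By Lemma~\ref{keep}(a) the result is critical. But its segment from $a$ meets a segment or a hole of $y$, a contradiction. So one fan ends at $w$.

\step3 By Step 2, Lemma~\ref{twins}(b) applies to $q$, and so $N[y]=X$. By Step 2 again, $p$ is adjacent to $x$. This contradicts Lemmas~\ref{twins}(a) and~\ref{closure}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{ds}}]
It remains to exclude an exceptional critical coloring $\psi$. Put $v=e_2$, move the defect of $\phi$ to $vy$, and let $v$ miss $c$ and $d$. Follow the fans at $v$ from $\alpha$ and $0$ up to the first label with hole in $\{c,0\}$.

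Suppose that one of them ends at such a label $u\ne e_1$. If $u$ misses $c$, then by (\ref{amb}) we have a standard counterexample. If $u$ misses $0$ and is not the other end of $\tau$, the $\{0,c\}$-switch at $u$ leaves the segments unchanged. It therefore preserves (\ref{amb}) and leads to the previous case. So $u$ misses $c$ in $\psi$. Shift the fan in $\psi$, from its last color that is inner or missing at $y$. By Lemma~\ref{keep}(a) the result is critical. But the segment of $v$ meets a segment or a hole of $y$, a contradiction.

So a label has the hole $\alpha$ or $d$, or two labels have the same hole $\delta$. In the last case switch $\{\alpha,\delta\}$ at one that is not linked with $y$. The path does not contain $xw$, since type I does not occur. Hence $\phi$ stays $0$-critical with the same segments. By Lemma~\ref{obs}(b) some label now misses $\alpha$.

By Lemma~\ref{seg}, $v$ and $y$ are $\{\alpha,d\}$-linked, so we may assume that a label misses $d$. Shift its fan from the last color that is missing at $y$ or is an inner color of a segment not containing $v$. The segment of $v$ now reaches $\alpha$, $0$ or another segment, while both classes are preserved. This contradicts Lemma~\ref{seg} or Lemma~\ref{even}(a).
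\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{lemma}\label{value}
Every defective coloring has a value at both ends of the uncolored edge.
\end{lemma}
\begin{proof}
Let $\psi$ have no value at $x$. Let $S_x,S_y$ be the sets of branch colors at $x$ and $y$. Moving the defect, we may assume that $x$ misses $a,b$ and $y$ misses $\beta,\gamma$ with $\beta\in S_x$. Call such a coloring \emph{tense}. We write $\rho_x,\rho_y$ for the classes at the two ends, so that $\rho_x(a,\beta)\ne\rho_x(b,\beta)$.

By Proposition~\ref{ds}, $\psi_y$ is not extendable. Apply the proposition to an $\{a,\beta\}$-variant that is extendable at $x$. With Lemma~\ref{rep}(b) we get
\begin{equation}\label{tr}
\rho_x(a,\beta)=\rho_y(\gamma,\delta)\quad(\delta\in S_y\setminus\{a\}),\qquad
\rho_x(a,\beta)=\rho_y(\beta,a)\quad\text{if }a\in S_y,
\end{equation}
and likewise for $b$. Thus $S_y\subseteq\{a,b\}$, and $\psi$ is tense at $y$ as well. By symmetry $S_x\subseteq\{\beta,\gamma\}$ for every choice of $y$. So either $x$ has two loops, or three of its neighbors miss both $\beta$ and $\gamma$ in $\psi_x$.

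\step1 \emph{Let $S_x=\{\beta\}$. Let $\psi,\psi'$ be tense at $xy$ and $xu$, with the same restriction to $G-x$ and the same holes at $x$. Let $y,u$ be on different loops, and let $u$ miss $\beta,\mu$. Suppose that $b\in S_u$, and that $S_u=\{b\}$ or $x,u$ are not $\{b,\mu\}$-linked. Then $a\notin S_y$.}

Otherwise take $\{a,\gamma\}$-switches $\sigma$ that make $\psi$ extendable at $y$, and $\{b,\mu\}$-switches $\pi$ that make $\psi'$ extendable at $u$, both avoiding $x$. By (\ref{tr}) the classes are $\rho_x(b,\beta)$ and $\rho_x(a,\beta)$. We can choose $\pi$ so that $x,u$ have a common hole or Lemma~\ref{keep}(b) applies at $u$. Then $\psi'\pi$ stays extendable at $u$, with the same class, when $\sigma$ is performed on $G-x$. By Proposition~\ref{ds} the colorings $\psi_x\sigma$ and $\psi_x\sigma\pi$ have the values $\rho_x(b,\beta)$ and $\rho_x(a,\beta)$ at $x$.

But these values are equal. If some $\{b,\mu\}$-variant of $\psi_x\sigma$ is extendable, this is clear. Otherwise $\psi_x\sigma$ has a branch color $\delta\ne\mu$, and $\pi$ preserves $\rho_x(a,\delta)$.

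\step2 \emph{If $S_x=\{\beta\}$, then all tense colorings obtained by moving the defect have the same set $S_y$, and it has one element.}

Suppose that $S_u=\{a,b\}$ for some end $u$. Switching the $\{a,b\}$-path of length two through $u$ does not affect the loops at $x$. Before or after this switch, $x$ and $u$ are not $\{b,\mu\}$-linked. For $y$ on the other loop, Step 1 gives $S_y=\{b\}$, and then, with the roles exchanged, $a\notin S_u$. So all the sets have one element, and Step 1 shows that they agree.

\step3 Choose a tense coloring with $\beta\in S_x$ and $a\in S_y$ in which $x,y$ are not $\{a,\beta\}$-linked. This is possible because there are two choices for the $\beta$-edge at $x$, and both give $a\in S_y$. The latter holds by Step 2 if $|S_x|=1$. If $|S_x|=2$, then Step 2 applied at $y$ shows that always $S_y=\{a,b\}$.

Now color $xy$ with $\beta$ and uncolor the old $\beta$-edge $xu$. The new coloring is tense, and $a\in S_u$ for the same reason. Continuing, we move the defect along the $\{a,\beta\}$-path from $x$ through tense colorings. If the path is finite, the ends of its last edge get a common hole. If it is infinite, the defect reaches an edge of an attached tree. At its outer end both classes in question arise by switches inside the tree, so they are equal. Either way we have a contradiction.
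\end{proof}

Denote the two values by $R_x(\psi)$ and $R_y(\psi)$. By Lemma~\ref{rep}(a), $R_x$ is unchanged when we recolor an edge at $x$, since one hole of $x$ remains.

\begin{lemma}\label{mixed}
Let $\psi,\psi'$ be $K$-variants. If $x$ or $y$ misses exactly one color of $K$, then $R_x(\psi)=R_x(\psi')$.
\end{lemma}
\begin{proof}
\step1 Let $x$ be such a vertex. If some $K$-variant is extendable at $x$, the claim is clear. Otherwise there is a branch color outside $K$, and Lemma~\ref{rep}(b) applies.

We note a consequence. If $y$ misses a branch color at $x$, then $R_x=R_y$. To see this, pass to the canonical variant for that color, and use Proposition~\ref{ds} and the case just proved.

\step2 Let $x$ miss $0,b\notin K=\{c,c'\}$, and let $R_x(\psi)\ne R_x(\psi')$. For now we assume nothing about $y$. Follow the fans at $x$ from $c$, from $c'$ and from the holes of $y$ outside $K$, up to the first hole in $K$. They are the same in both colorings. They do not reach a hole of $x$, since after a shift the colorings would be extendable or Step 1 would apply. They do not meet or repeat, since a switch with $0$ would lead to that case. So they give three paths in $\Gamma$, with six ends in $K$.

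Assume that not all three are single edges. Moving the defect, let $y=y_1$ and $y_2$ be the ends of a longer path $Y$. Let $z,z'$ be the last labels of the paths $W,W'$ from $c,c'$. If the hole of $y_i$ in $K$ is a branch color, call $y_i$ \emph{usable}. This fails only if $y_{3-i},z,z'$ all have the other color. By Step 1, applied at $y_i$, two variants with a common usable end have the same $R_x$.

Changing one path at a time, we may therefore assume that in $\psi$ the vertices $y_1,z,z'$ miss $c$ and $y_2$ misses $c'$, and that $\psi'$ arises by switching a link $z,z'$ or $y_1,y_2$.

Both ends of $W$ miss $c$ in $G-x$. Switching a link between the two ends of $W$, or between one of them and $z'$, preserves $R_x$: move the defect to that end of $W$, which is usable before and after. So $y_1,y_2$ are linked.

If $z'$ or an end of $W$ is linked with no other end, we may switch it, then $Y$, and then switch it back, always keeping a usable end. If $z'$ is linked with an end of $W$, we switch this link together with $Y$, and then switch it back. Hence the ends of each of the three paths are linked with each other. Also $W'$ is not a single edge, since otherwise switching $Y$ would amount to switching $W$ and renaming colors.

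The switched link has even length. So we have shown in particular that recoloring one edge preserves $R_x$ whenever $x$ has two loops.

\step3 Move the defect to $xy_2$ in both colorings, and let $y_2$ miss $c',d$ in $\psi$. As $y_2$ is usable in $\psi'$, we have $R_{y_2}(\psi)=R_x(\psi')\ne R_x(\psi)$. So $\psi$ is not extendable at $y_2$.

Suppose that it has a branch color $\delta\ne c$ there, where we may assume $\delta\ne0$. In the canonical $\{0,c\}$-variant the two fans at $x$ reach $0$ disjointly. By Lemma~\ref{keep}(b), the class $R_x(\psi)$ survives the $\{d,\delta\}$-switches that make $\psi$ extendable at $y_2$. This contradicts Proposition~\ref{ds}.

So three labels at $y_2$ miss $c$. They are $y_1,z,z'$, since a $K$-switch at any other would make $\psi$ extendable at $y_2$ without changing either value. Thus $y_2z$ is an edge, of a color $\varepsilon\notin K$.

In $\psi'$ both $y_2$ and $z$ miss $c$. Let $\psi''$ arise from $\psi'$ by switching the link of $W'$ in $G-x$ and reversing $W'$. Switching all three links amounts to renaming, so $R_x(\psi'')=R_x(\psi)$. Recolor $y_2z$ with $c$ in $\psi'$ and $\psi''$; by Step 2 the values do not change. Now the two colorings, or their canonical $\{0,\varepsilon\}$-variants, are extendable $K$-variants on $G-x$. So the values are equal, a contradiction.
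\end{proof}

\begin{proposition}\label{inv}
We have $R_x(\psi)=R_y(\psi)$, and this class is the same for all variants of $\psi$.
\end{proposition}
\begin{proof}
If $\psi_x$ is not extendable, pass to a canonical variant that is. By Lemma~\ref{mixed} this preserves both values. They are then equal by Proposition~\ref{ds}.

Let $\psi,\psi'$ be $K$-variants with different values. By Steps 1--3 above, up to symmetry $y$ misses both colors of $K$, the vertex $x$ misses neither, and both $K$-neighbors of $x$ have holes in $K$. Let $x$ miss $a$, let $c\in K$, and consider the $\{a,c\}$-path from $x$ in $\psi$.

Move the defect along this path in both colorings, each time giving the uncolored edge the color of the next one. Each move preserves the value at one end, so the colorings remain $K$-variants with different values. The above description therefore persists. It fails when the path ends, and when it returns to $y$, which would then miss exactly one color of $K$. If the path enters an attached tree, the values are the classes of two variants on $G_0$, and are equal. Each outcome is a contradiction.
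\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
The case $k\le2$ is trivial. For fixed $k\geq3$ we use induction on the number of edges, and may assume that the graph is a connected graph $G_0$. Let $f,g$ be proper $k$-edge colorings of $G_0$, and let $xy$ be an edge. No component of $G_0-xy$ is $K_k$, so a sequence of interchanges leads from $f$ to $g$ on $G_0-xy$.

Extend $f$ to $G$, uncolor $xy$, and perform these interchanges in $G-xy$. Finish with switches inside the attached trees, so that $x$ and $y$ both miss $g(xy)$. The value of the first defective coloring is the class of $f$, and the value of the last is the class of $g$. By Proposition~\ref{inv} these classes coincide.
\end{proof}

\end{document}
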